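\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}

\title{Intervals in the Hales--Jewett theorem\\ via the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Kam\v{c}ev proved that for odd $r$ there is an $r$-colouring of
$[3]^n$ in which no monochromatic combinatorial line has a wildcard set made
of fewer than $r$ intervals. We show that this follows from a single
application of the parallelogram law. Separately, we answer a question of
theirs by showing that, with four letters, $r^{\Omega(\log r)}$ intervals can
be necessary.
\end{abstract}

\section{Introduction}

Write $[m]=\{1,\dots,m\}$. A \emph{combinatorial line} in $[m]^n$ with
\emph{wildcard set} $S$, where $\emptyset\ne S\subseteq[n]$, consists of the
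$m$ words obtained by fixing the letters outside $S$ and putting one common
letter in all positions of $S$. The Hales--Jewett theorem~\cite{HJ} says that,
for large $n$, every $r$-colouring of $[m]^n$ has a monochromatic line. For
$m=3$, Shelah's proof~\cite{Sh} gives such a line whose wildcard set is a union
of at most $r$ intervals. Conlon and Kam\v{c}ev showed that this is sharp for
odd~$r$.

\begin{theorem}[Conlon--Kam\v{c}ev~\cite{CK}]\label{main}
For any $n$ and any odd $r>1$, there is an $r$-colouring of $[3]^n$ containing
no monochromatic combinatorial line whose wildcard set is the union of fewer
than $r$ intervals.
\end{theorem}

The parity condition is necessary. For even $r$ and large $n$, $r-1$ intervals
always suffice, as shown by Leader and R\"aty~\cite{LR} for $r=2$ and by
Kam\v{c}ev and Spiegel~\cite{KS} in general. See \cite[Section~7]{Mo} for a
recent account.

The only earlier proof of Theorem~\ref{main} that we know is the original one.
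It contracts the constant runs of a word and assigns weights to the remaining
letters. It then proves a decomposition formula by induction on the number of
intervals, using a table of $18$ boundary corrections, and checks a linear
relation against that table.

\paragraph{What is new.}
Section~\ref{proof} gives a complete proof of Theorem~\ref{main} in a few
lines, with no contraction, case analysis, induction or auxiliary result. The
observation behind it is that the number of intervals in a set is a quadratic
form in its indicator vector. Using a quadratic form to exclude three equally
spaced points is a classical idea, found in Behrend's construction~\cite{Be}
and in the spherical colourings of Erd\H{o}s, Graham, Montgomery, Rothschild,
Spencer and Straus~\cite{E}. Section~\ref{compare} compares our proof with the
original. The appendix, which is not needed for Theorem~\ref{main}, answers
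Question~3.1 of~\cite{CK}.

\section{The proof}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $w\in\Z^n$, put $w_0=w_{n+1}=0$ and
\[
  E(w)=\sum_{j=0}^{n}(w_{j+1}-w_j)^2 .
\]
Colour each $w\in[3]^n$ by $E(w)\bmod r$.

A combinatorial line has the form $\{u-s,\;u,\;u+s\}$, where $s\in\{0,1\}^n$ is
the indicator vector of its wildcard set. If this set consists of $q\ge1$
maximal intervals, then $E(s)=2q$, since $s$ steps up once and down once for
each interval. Applying the identity $(a-b)^2-2a^2+(a+b)^2=2b^2$ term by term
gives
\[
  E(u-s)-2E(u)+E(u+s)=2E(s)=4q .
\]
If the line is monochromatic, the left side is divisible by $r$. As $r$ is odd,
$r$ divides $q$, so $q\ge r$.
\end{proof}

\section{Comparison with the original proof}\label{compare}

Conlon and Kam\v{c}ev add a letter $1$ at each end of $w$, contract each
constant run to one letter, and colour $w$ by the total weight $T^+(w)$ of the
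result modulo $r$. The weights of the letters are $(t_1,t_2,t_3)=(2,-1,2)$.
These satisfy $t_a+t_b=(a-b)^2$ for distinct $a,b\in[3]$. Summing over
consecutive letters of the contracted word gives
\[
  2T^+(w)-4\equiv E(w_1-1,\dots,w_n-1)\pmod r .
\]
So, up to the choice of boundary value and the names of the colours, their
colouring is the one used above. The simplification comes from recognising it
as a quadratic form. Contraction becomes unnecessary because equal neighbours
contribute zero, and the parallelogram law replaces the decomposition formula,
its induction and its table. This also explains the choice of weights.

The new proof uses nothing special about the linear order on $[n]$. Given any
graph $G$ on $[n]$ and any odd $r$, colour $w\in[3]^n$ by the sum of
$(w_i-w_j)^2$ over the edges $ij$ of $G$, modulo $r$. The same computation
shows that, for every monochromatic line, the number of edges of $G$ leaving
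the wildcard set is divisible by $r$.

\appendix
\section{Four or more letters}

Conlon and Kam\v{c}ev \cite[Question~3.1]{CK} asked whether there are $m\ge4$,
$r\ge2$ and $c>1$ such that $r$-colourings of $[m]^n$ can avoid all
monochromatic lines whose wildcard set is a union of at most $cr$ intervals.
Taking $t=\lfloor(\log_2r)/16\rfloor$ in the next theorem shows that
$r^{\Omega(\log r)}$ intervals can be necessary. The answer is therefore yes
for every $m\ge4$ and every $c$, once $r$ is large. We know of no earlier
superlinear bound.

\begin{theorem}
For all integers $m\ge4$ and $n,t\ge1$, there is a colouring of $[m]^n$ with at
most $2^{16t}$ colours in which the wildcard set of every monochromatic line
has at least $2^{t^2}$ maximal intervals.
\end{theorem}

\begin{proof}
\emph{Step 1: a colouring of $\Z$.} This is a standard variant of Behrend's
construction~\cite{Be}. Put $B=2^t$. For $x\in\Z$, let $x_0,\dots,x_{t-1}$ be
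the base-$B$ digits of $x\bmod B^t$, and set
\[
  \beta(x)=\Bigl(\,\sum_i x_i^2,\ \{i: x_i<B/2\}\Bigr).
\]
This uses at most $tB^2\cdot2^t\le2^{4t}$ colours. We claim that if $x$,
$y=x+d$ and $z=x+2d$ have the same colour, then $B^t=2^{t^2}$ divides $d$.

Let $e_i=x_i-2y_i+z_i$. The digits $x_i,y_i,z_i$ lie in the same half of
$\{0,\dots,B-1\}$, so $|e_i|<B$. Also $\sum_i e_iB^i\equiv0\pmod{B^t}$, so the
first nonzero $e_i$, if there were one, would be a multiple of $B$. Hence every
$e_i$ is zero, and the parallelogram law gives
\[
  2\sum_i(y_i-x_i)^2=\sum_i(x_i^2-2y_i^2+z_i^2)=0 .
\]
Thus $x\equiv y\pmod{B^t}$, as claimed.

\smallskip
\emph{Step 2: a colouring of words.} We may assume $m=4$: for larger $m$,
replace every letter above $4$ by $4$ before colouring. For each $k\in[4]$, fix
a map $\varphi_k\colon[4]\to\{0,1,2\}$ that takes distinct values on the three
letters other than $k$. For $w\in[4]^n$, now put $w_0=1$, and define
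\[
  J_k(w)=\{j\in[n]: w_{j-1}=k\},\qquad
  L_k(w)=\sum_{j\in J_k(w)}\varphi_k(w_j).
\]
Colour $w$ by $\bigl(\beta(L_1(w)),\dots,\beta(L_4(w))\bigr)$. This uses at
most $2^{16t}$ colours.

Take a monochromatic line whose wildcard set $S$ has $q$ maximal intervals, and
let $k$ be the fixed letter in position $\min S-1$. Consider the three words
$w$ of the line whose wildcard letter is not $k$. They all have the same set
$J=J_k(w)$, and $j-1\notin S$ for every $j\in J$. So each element of $J\cap S$
begins a maximal interval of $S$. Since $\min S\in J$, the number $d=|J\cap S|$
satisfies $1\le d\le q$.

On these three words, $L_k$ takes the values $x$, $x+d$, $x+2d$, where $x$ is
the contribution of the fixed positions $J\setminus S$. These values have the
same colour under $\beta$, so Step~1 gives $q\ge d\ge2^{t^2}$.
\end{proof}

\end{document}
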